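\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Fq}{{\mathbb F}_q}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Bq}{B_q}
\newcommand{\kq}[1]{[#1]_q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\zero}{{\bf 0}}

\title{\Large\bf The Goldman-Rota identity and the Grassmann scheme\\
without characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Srinivasan lifted the Goldman-Rota recurrence to a recursive description of
the up operator on subspaces. From it he obtained an explicit orthogonal
symmetric Jordan basis, and hence an orthogonal eigenbasis for the Grassmann
scheme. We give short proofs of these results by elementary linear algebra.
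One covering identity replaces the group action and the character
computations. The Jordan basis comes from a recursion for the first vectors
of the chains alone. Our basis has integer coefficients for every prime power
$q$, a property that the original basis has for $q=2$.
\end{abstract}

\section{Introduction}

This paper gives short and elementary proofs of two theorems of Srinivasan
{\bf\cite{sr4}} on the lattice of subspaces of a finite vector space. We
prove both in full, the second with a stronger conclusion about the
coefficients.

The first theorem describes the up operator recursively. Write $\Bq(n)$ for
the set of subspaces of $\Fq^n$, ordered by inclusion, and put
$\kq{k}=(q^k-1)/(q-1)$. Goldman and Rota {\bf\cite{gr}} found that the numbers
$G_q(n)=|\Bq(n)|$ satisfy
\begin{equation}\label{gri}
G_q(n+1)=2G_q(n)+(q^n-1)G_q(n-1),\qquad n\geq 1.
\end{equation}

Let $V(n)$ be the complex inner product space with orthonormal basis
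$\Bq(n)$. Let $V(n)_k$ be the span of the $k$-dimensional subspaces, which is
zero unless $0\leq k\leq n$. Vectors in $V(n)_k$ are called {\em homogeneous}
of {\em rank} $k$. The {\em up operator} $U_n$ on $V(n)$ sends each subspace
to the sum of the subspaces that cover it. We regard $\Fq^n$ as the hyperplane
of $\Fq^{n+1}$ on which the last coordinate vanishes, so that
$V(n)\subseteq V(n+1)$. In Section 2 we prove the following linear version of
(\ref{gri}).

\begin{thm}\label{dec}
Let $n\geq 0$ and $t=q^n-1$. There are explicit injective linear maps
$\theta:V(n)\to V(n+1)$ and $\gamma_1,\ldots,\gamma_t:V(n-1)\to V(n+1)$, each
raising rank by one, with the following properties.

\smallskip
\noindent (i) If $W(0),W(1),\ldots,W(t)$ denote their images, then
\[
V(n+1)=V(n)\oplus W(0)\oplus W(1)\oplus\cdots\oplus W(t)
\]
is an orthogonal direct sum.

\smallskip
\noindent (ii) For $v,w\in V(n)_k$,
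\[
U_{n+1}v=U_nv+\theta v,\qquad U_{n+1}\theta v=q\,\theta U_nv,\qquad
\ip{\theta v}{\theta w}=q^{n-k}\ip{v}{w}.
\]

\noindent (iii) For $1\leq i\leq t$ and $v,w\in V(n-1)_k$,
\[
U_{n+1}\gamma_iv=\gamma_iU_{n-1}v,\qquad
\ip{\gamma_iv}{\gamma_iw}=q^{n+k}\ip{v}{w}.
\]
\end{thm}

In particular, $V(n)\oplus W(0)$ and all the $W(i)$ are closed under
$U_{n+1}$ and are spanned by homogeneous vectors. The ranks occurring in
$W(0)$ are $1,\ldots,n+1$, and those occurring in each other $W(i)$ are
$1,\ldots,n$.

The second theorem concerns Jordan bases. A {\em symmetric Jordan chain} (SJC)
in $V(n)$ is a sequence $(x_k,\ldots,x_{n-k})$ of nonzero vectors
$x_u\in V(n)_u$ such that $U_nx_u=x_{u+1}$ for $u<n-k$ and $U_nx_{n-k}=0$. A
basis of $V(n)$ that can be partitioned into such chains is a {\em symmetric
Jordan basis} (SJB). The next result is proved in Section 3.

\begin{thm}\label{sjb}
An explicit recursion on $n$ produces an orthogonal SJB $J_q(n)$ of $V(n)$
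whose vectors have integer coefficients in the basis $\Bq(n)$. Each chain
$(x_k,\ldots,x_{n-k})$ of $J_q(n)$ satisfies
\begin{equation}\label{sv}
\frac{\|x_{u+1}\|}{\|x_u\|}=\sqrt{q^k\kq{u+1-k}\kq{n-k-u}},
\qquad k\leq u<n-k.
\end{equation}
\end{thm}

These are Theorems 1.1 and 1.2 of {\bf\cite{sr4}}, except that there the
coefficients are only required to be integral multiples of $q$th roots of
unity. As in {\bf\cite{sr4}}, the vectors of a fixed rank in $J_q(n)$ form an
orthogonal eigenbasis for the Grassmann scheme. The point of Theorem
\ref{sjb} is the explicit construction. That some orthogonal SJB satisfies
(\ref{sv}) goes back to Terwilliger {\bf\cite{t}} and Dunkl {\bf\cite{du}},
and the construction for subsets is in {\bf\cite{sr1}}.

The proof of Theorem \ref{dec} in {\bf\cite{sr4}} lets a group of translations
act on the subspaces not contained in $\Fq^n$. It computes permutation
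characters and multiplicities, studies orbits, stabilizers and isotypical
projections, and attaches a hyperplane to each nontrivial character by a
dimension count. The later account by Ghosh and Srinivasan {\bf\cite{gs}}
follows the same route, and also determines the down operator on the summands.
For Theorem \ref{sjb}, the proof in {\bf\cite{sr4}} writes down all the
vectors of two families of chains. It then checks orthogonality, the Jordan
condition and (\ref{sv}) by computation. A related but finer decomposition,
relative to a complete flag, is studied by Watanabe {\bf\cite{w}}.

Our proof rests on two observations. First, {\em every} function on $\Fq^n$
gives a map $V(n)\to V(n+1)$ that intertwines the up operators. It is
therefore enough to choose a suitable orthogonal basis of functions. No group
is needed, and the functions can be integer valued. Second, only the first
vector of each chain has to be constructed, and these vectors are found by
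solving two linear equations.

Several ingredients are borrowed. Lemma \ref{fun} is the classical splitting
of contrasts in a symmetrical factorial design, see Bose {\bf\cite{bo}}, and
the functions $f_j$ used there are the Helmert contrasts. Lemma \ref{chain} is
the standard $\mathfrak{sl}(2,\C)$ argument {\bf\cite{p,st,t}}, which was used
in {\bf\cite{sr2}} to derive (\ref{sv}). We prove both lemmas. The maps
$\theta$ and $\tau_i$, the maps $\Phi_g$ for characters $g$, and (up to
scalars) the vectors $\beta(v)$ defined below all occur in {\bf\cite{sr4}}. A
remark in Section 3 shows that our proof also yields the basis constructed
there.

\section{Goldman-Rota decomposition}

This section contains the proof of Theorem \ref{dec}. Put $E=\Fq^n$ and let
$e$ be the last standard basis vector of $\Fq^{n+1}$. For $Y\in\Bq(n)$ and
$a\in E$ define
\[
Y^a=Y+\Fq(e+a).
\]

\begin{lemma}\label{cov}
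(i) The subspaces of $\Fq^{n+1}$ not contained in $E$ are the $Y^a$. We have
$Y^a=Z^b$ if and only if $Y=Z$ and $a-b\in Y$.

\noindent (ii) $U_{n+1}(Y^a)=\sum_Z Z^a$, where $Z$ runs over the subspaces
of $E$ covering $Y$.
\end{lemma}

\begin{proof}
A subspace $X\not\subseteq E$ contains a vector of the form $e+a$, and for any
such vector $X=(X\cap E)^a$. Moreover $Y^a\cap E=Y$, and $e+b\in Y^a$ exactly
when $a-b\in Y$. This proves (i). A subspace containing $Y^a$ contains $e+a$,
so it equals $Z^a$ for a unique $Z\supseteq Y$. Comparing dimensions gives
(ii).
\end{proof}

For a function $g:E\to\C$ define a linear map $\Phi_g:V(n)\to V(n+1)$ by
\[
\Phi_g(Y)=\sum_{a\in E}g(a)\,Y^a .
\]
By Lemma \ref{cov}(ii), for every $g$,
\begin{equation}\label{int}
U_{n+1}\Phi_g=\Phi_gU_n .
\end{equation}

We now choose the functions $g$. Functions on a finite set carry the inner
product $\ip{g}{h}=\sum_a g(a)\overline{h(a)}$. Fix an ordering of $\Fq$, and
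define $f_1,\ldots,f_{q-1}:\Fq\to\mathbb Z$ by their lists of values
\[
f_j=(\underbrace{1,\ldots,1}_{j},-j,0,\ldots,0).
\]
Each $f_j$ has sum zero. They are pairwise orthogonal, because $f_j$ is
constant on the support of $f_i$ when $i<j$.

For a hyperplane $H$ of $E$, let $\ell_H$ be the linear form with kernel $H$
whose last nonzero coefficient is $1$. There are $(q-1)\kq{n}=t$ pairs
$(j,H)$. List the corresponding functions $f_j\circ\ell_H$ as
$g_1,\ldots,g_t$, and let $H_i$ be the hyperplane used for $g_i$. Finally put
$g_0=1$ and $H_0=E$.

\begin{lemma}\label{fun}
(i) Let $Y\in\Bq(n)$ and $0\leq i\leq t$. If $Y\subseteq H_i$, then $g_i$ is
constant on each coset of $Y$. Otherwise $g_i$ has sum zero on each coset of
$Y$.

\noindent (ii) The functions $g_0,\ldots,g_t$ form an orthogonal basis of the
space of functions on $E$.
\end{lemma}

\begin{proof}
(i) This is trivial for $i=0$. On a coset of $Y$, the form $\ell_H$ is
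constant if $Y\subseteq H$, and otherwise takes all values equally often.

\noindent (ii) We have $q^n$ nonzero functions, so it suffices to prove
orthogonality. Let $i\neq j$. If $H_i\neq H_j$, say $H_j\not\subseteq H_i$,
then on each coset of $H_j$ the function $g_j$ is constant and $g_i$ has sum
zero. If $H_i=H_j=H$, then $g_i=f\circ\ell_H$ and $g_j=f'\circ\ell_H$ with
$f\perp f'$, and $\ip{g_i}{g_j}=q^{n-1}\ip{f}{f'}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dec}]
Write $\Phi_i=\Phi_{g_i}$ and let $W(i)$ be its image. Let $Y\in\Bq(n)$ have
dimension $k$. By Lemma \ref{cov}(i), the coefficient of $Y^a$ in $\Phi_i(Y)$
is the sum of $g_i$ over $a+Y$. Lemma \ref{fun}(i) therefore gives
\begin{equation}\label{phi}
\Phi_i(Y)=
\begin{cases}
q^k\sum_{a\in E/Y}g_i(a)\,Y^a & \text{if } Y\subseteq H_i,\\
0 & \text{otherwise,}
\end{cases}
\end{equation}
where $a$ runs over coset representatives. Hence, for $Y\subseteq H_i$ and
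$Z\subseteq H_j$,
\begin{equation}\label{gram}
\ip{\Phi_i(Y)}{\Phi_j(Z)}=\delta_{Y,Z}\,q^k\ip{g_i}{g_j}.
\end{equation}

\noindent (i) By (\ref{gram}) the spaces $W(i)$ are mutually orthogonal, and
they are clearly orthogonal to $V(n)$. Their sum contains every $Y^a$, since
$Y^a=\Phi_g(Y)$ for $g$ the indicator function of $a$, and this $g$ is a
linear combination of the $g_i$.

\smallskip
\noindent (ii) Define $\theta(Y)=q^{-k}\Phi_0(Y)=\sum_{a\in E/Y}Y^a$. This is
the sum of the subspaces that cover $Y$ and are not contained in $E$, which
gives the first identity. The second follows from (\ref{int}) and the third
from (\ref{gram}).

\smallskip
\noindent (iii) Let $i\geq1$. Deleting the coordinate at which $\ell_{H_i}$
has its last nonzero coefficient is an isomorphism $H_i\to\Fq^{n-1}$. Its
inverse carries subspaces of $\Fq^{n-1}$ to subspaces of $H_i$, and so induces
a linear map $\tau_i:V(n-1)\to V(n)$. Put
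\[
\Gamma_i=\Phi_i\tau_i,\qquad \gamma_i=\frac{q^{n/2}}{\|g_i\|}\,\Gamma_i .
\]
By (\ref{phi}) and (\ref{gram}), $\gamma_i$ has image $W(i)$ and satisfies the
stated inner product formula. For $X\in\Bq(n-1)$, the vector
$U_n\tau_iX-\tau_iU_{n-1}X$ is a sum of subspaces not contained in $H_i$, so
$\Phi_i$ annihilates it. Thus (\ref{int}) gives
$U_{n+1}\Gamma_i=\Phi_iU_n\tau_i=\Gamma_iU_{n-1}$.

The maps $\theta$ and $\gamma_i$ raise rank by one, and the inner product
formulas show that they are injective.
\end{proof}

Note that $\theta$ and the $\Gamma_i$ have integer matrices.

\begin{example}
Take $q=3$ and $n=2$, with the ordering $0,1,2$ of $\mathbb F_3$. Let $H$ be
the line spanned by $(1,1)$, so that $\ell_H(a)=2a_1+a_2$, and put $b=(0,1)$.
The maps attached to $f_1\circ\ell_H$ and $f_2\circ\ell_H$ annihilate $E$ and
the other three lines of $E$. They send $H$ to $3(H^0-H^b)$ and
$3(H^0+H^b-2H^{2b})$, respectively.
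\end{example}

\section{Integral orthogonal symmetric Jordan basis}

We now prove Theorem \ref{sjb} and then turn to the Grassmann scheme. Let
$D_n$ be the adjoint of $U_n$. It sends each subspace to the sum of the
subspaces it covers. Put $K(n)=\ker D_n$, the orthogonal complement of the
image of $U_n$, and $K(n)_k=K(n)\cap V(n)_k$.

\begin{lemma}\label{chain}
(i) Let $0\neq v\in K(n)_k$ and put $x_u=U_n^{u-k}v$. Then $k\leq n/2$, the
sequence $(x_k,\ldots,x_{n-k})$ is a SJC satisfying (\ref{sv}), and
\begin{equation}\label{down}
D_nx_{u+1}=q^k\kq{u+1-k}\kq{n-k-u}\;x_u,\qquad k\leq u\leq n-k.
\end{equation}

\noindent (ii) If $L$ is an orthogonal basis of $K(n)$ consisting of
homogeneous vectors, then the chains starting at the elements of $L$ form an
orthogonal SJB of $V(n)$.
\end{lemma}

\begin{proof}
Write $U=U_n$ and $D=D_n$. A subspace of dimension $i$ has $\kq{n-i}$ upper
covers and $\kq{i}$ lower covers. Two distinct subspaces of dimension $i$ have
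one common upper cover and one common lower cover if they meet in dimension
$i-1$, and have neither otherwise. Therefore
\[
DU-UD=(\kq{n-i}-\kq{i})\,I\quad\text{on } V(n)_i .
\]

\noindent (i) Since $Dv=0$, we have $\|Uv\|^2=(\kq{n-k}-\kq{k})\|v\|^2$, which
forces $k\leq n/2$. Induction on $u$ gives $Dx_{u+1}=c_ux_u$, where
\[
c_u=\sum_{i=k}^{u}\frac{q^{n-i}-q^i}{q-1}
=\frac{q^{n-u}-q^k}{q-1}\,\kq{u+1-k}.
\]
This is (\ref{down}). It follows that
$\|x_{u+1}\|^2=\ip{Dx_{u+1}}{x_u}=c_u\|x_u\|^2$. As $c_u>0$ for $u<n-k$ and
$c_{n-k}=0$, we have a SJC satisfying (\ref{sv}).

\smallskip
\noindent (ii) Let $v\neq w$ be in $L$ and let $i\leq j$. By (i), $D^jU^iv$ is
a multiple of $v$, possibly zero. So $\ip{U^iv}{U^jw}=\ip{D^jU^iv}{w}=0$.
Vectors in the same chain have different ranks and are also orthogonal. The
chains span $V(n)_k$ by induction on $k$, because
$V(n)_k=K(n)_k\oplus UV(n)_{k-1}$.
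\end{proof}

It remains to write down a basis of $K(n)$. For $v\in K(n)_k$ with $k<n/2$
define
\[
\beta(v)=\kq{n-2k}\,\theta v-q^{n-2k}\,U_nv\;\in V(n+1)_{k+1}.
\]
Let $L(0)$ consist of the single basis vector $\zero$, the zero subspace. For
$n\geq0$ put
\begin{equation}\label{rec}
L(n+1)=L(n)\;\cup\;\{\beta(v): v\in L(n)\text{ of rank}<n/2\}
\;\cup\;\bigcup_{i=1}^{q^n-1}\Gamma_i(L(n-1)).
\end{equation}
Define $J_q(n)$ to be the union of the chains starting at the elements of
$L(n)$.

\begin{proof}[Proof of Theorem \ref{sjb}]
All coefficients are integers, since $U_n$, $\theta$ and the $\Gamma_i$ have
integer matrices. By Lemma \ref{chain} it is enough to show that $L(n)$, which
consists of homogeneous vectors, is an orthogonal basis of $K(n)$. This is
clear for $n=0$. Assume it in dimensions at most $n$.

The spaces $V(n)\oplus W(0)$ and $W(1),\ldots,W(t)$ are mutually orthogonal
and closed under $U_{n+1}$. So the orthogonal complement $K(n+1)$ of the image
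of $U_{n+1}$ can be computed inside each of them separately, one rank at a
time.

Consider first $W(i)$ with $i\geq1$. For $v\in V(n-1)_k$ and
$y\in V(n-1)_{k-1}$, Theorem \ref{dec}(iii) gives
\[
\ip{\gamma_iv}{U_{n+1}\gamma_iy}=q^{n+k}\ip{D_{n-1}v}{y}.
\]
Hence $K(n+1)\cap W(i)=\gamma_i(K(n-1))$. The map $\Gamma_i$ is a nonzero
multiple of $\gamma_i$ and preserves orthogonality of homogeneous vectors, so
$\Gamma_i(L(n-1))$ is an orthogonal basis of this space.

Now consider a vector $x+\theta v$ of $V(n)\oplus W(0)$, with
$x\in V(n)_{k+1}$ and $v\in V(n)_k$. For $y\in V(n)_k$ and $z\in V(n)_{k-1}$,
Theorem \ref{dec}(ii) gives
\[
\ip{x+\theta v}{U_{n+1}y}=\ip{D_nx+q^{n-k}v}{y},\qquad
\ip{x+\theta v}{U_{n+1}\theta z}=q^{n-k+1}\ip{D_nv}{z}.
\]
Thus $x+\theta v$ lies in $K(n+1)$ if and only if
\begin{equation}\label{sys}
D_nv=0\qquad\text{and}\qquad D_nx=-q^{n-k}v .
\end{equation}
The solutions with $v=0$ are the vectors $x\in K(n)_{k+1}$. A solution with
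$v\neq0$ has $\ip{x}{U_nv}=-q^{n-k}\|v\|^2\neq0$, so $U_nv\neq0$, and $k<n/2$
by Lemma \ref{chain}(i). Conversely, let $v\in K(n)_k$ with $k<n/2$. Then
$D_nU_nv=q^k\kq{n-2k}\,v$ by (\ref{down}). So the vectors $x+\theta v$
satisfying (\ref{sys}) are exactly those in
\[
\beta(v)/\kq{n-2k}+K(n)_{k+1}.
\]
Since $\beta$ is linear on each rank, the first two sets in (\ref{rec}) span
$K(n+1)\cap(V(n)\oplus W(0))$.

Finally, these vectors are nonzero and orthogonal. Each $\beta(v)$ has a
nonzero component in $W(0)$. It is orthogonal to $K(n)$, because both
$\theta v$ and $U_nv$ are. For distinct $v,w\in L(n)$ we have
$\theta v\perp\theta w$ by Theorem \ref{dec}(ii) and $U_nv\perp U_nw$ by Lemma
\ref{chain}(ii), and hence $\beta(v)\perp\beta(w)$.
\end{proof}

\begin{example}
Let $q=3$. Write $P_a$ for the line of $\mathbb F_3^2$ spanned by $(a,1)$, and
$P_\infty$ for the line spanned by $(1,0)$. Then $L(1)=\{\zero\}$, and $L(2)$
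consists of
\[
\zero,\qquad P_0+P_1+P_2-3P_\infty,\qquad P_0-P_1,\qquad P_0+P_1-2P_2 .
\]
\end{example}

\begin{remark}
Except for integrality, we used only that $f_1,\ldots,f_{q-1}$ are nonzero,
pairwise orthogonal and of sum zero. One may therefore take them to be the
nontrivial additive characters of $\Fq$. Then $g_1,\ldots,g_t$ are the
nontrivial characters of $E$, and $\gamma_i=\Gamma_i$ are the maps of
{\bf\cite{sr4}}. If $v$ starts the chain $(x_k,\ldots,x_{n-k})$ in $J_q(n)$,
and $x_u=0$ outside this range, then Theorem \ref{dec}(ii) and induction on
$j$ give
\begin{align*}
U_{n+1}^j v&=x_{k+j}+\kq{j}\,\theta x_{k+j-1},
&&0\leq j\leq n-2k+1,\\
U_{n+1}^j\beta(v)&=q^j\kq{n-2k-j}\,\theta x_{k+j}-q^{n-2k}x_{k+j+1},
&&0\leq j<n-2k.
\end{align*}
These are the two families of chains in {\bf\cite{sr4}}, the second divided by
$q^{2k}$. So we recover that basis, up to a scalar on each chain. The two
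terms in each formula have disjoint supports, as do the images of distinct
subspaces under $\theta$ or under $\Gamma_i$. With (\ref{phi}), this shows
inductively that its coefficients are integral multiples of $q$th roots of
unity.
\end{remark}

We close with the application to the Grassmann scheme. Let $0\leq m\leq n/2$.
The {\em Bose-Mesner algebra} of the scheme is the algebra of operators on
$V(n)_m$ that commute with $GL(n,\Fq)$. It has dimension $m+1$, because the
orbit of a pair of $m$-dimensional subspaces is determined by the dimension of
their intersection.

\begin{thm}
The vectors of rank $m$ in $J_q(n)$ form an integral orthogonal basis of
$V(n)_m$ consisting of common eigenvectors of the Bose-Mesner algebra.
\end{thm}

\begin{proof}
The restriction of $U_nD_n$ to $V(n)_m$ lies in the algebra. By the proof of
Lemma \ref{chain}, it multiplies the rank $m$ vector of a chain starting at
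rank $k$ by
\[
\lambda_k=\sum_{i=k}^{m-1}(\kq{n-i}-\kq{i}),
\]
and $\lambda_0>\lambda_1>\cdots>\lambda_m=0$. Every starting rank $k\leq n/2$
occurs, by induction on $n$, since $L(n)$ contains $\zero$ and, for $n\geq2$,
the set $\Gamma_1(L(n-2))$. So $U_nD_n$ has $m+1$ distinct eigenvalues on
$V(n)_m$, and its powers span the algebra. Its eigenvectors are therefore
eigenvectors of every element of the algebra.
\end{proof}

\end{document}
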